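\documentclass{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}

\begin{document}

\title{Non-commutative Koszul brackets as eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Manetti's theorem on the existence and uniqueness of natural Koszul brackets on unitary graded associative algebras, by describing the eigenspaces of a single inner derivation.
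\end{abstract}
\maketitle

\section*{Introduction}

A linear operator $f$ on a unitary graded commutative algebra $A$ determines a sequence of graded symmetric operations, its Koszul brackets \cite{koszul}:
\begin{equation}\label{equ.koszul}
\Psi^n_f(a_1,\ldots,a_n)=[\ldots[[f,L_{a_1}],L_{a_2}],\ldots,L_{a_n}](1),\qquad n\ge 0,
\end{equation}
where $L_a$ is left multiplication by $a$. The map $f\mapsto\sum_n\Psi^n_f$ takes commutators to Nijenhuis--Richardson brackets \cite{BDA,kravchenko}. These are the generalized Jacobi identities, and they turn every square zero operator of degree $1$ into a curved $L_\infty$ structure.

Non-commutative brackets with the same property were found by Bering \cite{bering}, Bandiera \cite{derived,kapranov}, and Manetti and Ricciardi \cite{MR}. Inspired by Markl's characterization of the commutative brackets \cite{markl1}, Manetti then proved that the Jacobi identities, naturality, base change and two normalizations admit exactly one solution \cite[Theorem 2.1]{manetti}. Our purpose is to simplify the proof of this theorem.

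The original proof consists of two separate arguments. For existence, it applies an automorphism
\[ \exp\Big(\Big[-,\sum_{n\ge 1}K_n\mu_n\Big]\Big)\exp([-,\mu_{-1}]), \]
where the $\mu_n$ are the symmetrized products. The numbers $K_n$ must be chosen to solve a nonlinear equation in the Lie algebra of the $\mu_n$, and turn out to be Taylor coefficients of the iterative logarithm of $e^t-1$. One can instead construct the brackets by conjugating with the exponential automorphism of the symmetric coalgebra, see \cite{kapranov} and, for commutative algebras, \cite{markl2} and the recent account in \cite[Proposition 6.1]{MMRZ}. In either case uniqueness requires a second argument, which derives from the axioms a recursion for the brackets.

We show that the first argument can be dispensed with. The recursion is the eigenvector equation for the derivation $[-,\xi]$, where $\xi=\mu_0-\mu_1+\mu_2-\cdots$, and we take it as the definition. The generalized Jacobi identities then hold for a simple reason: \emph{the bracket of two eigenvectors is an eigenvector, and an eigenvector is determined by its leading term.} Base change and gauge fixing follow from the identity $[\xi,1]=1-\xi$. No exponentials, coalgebras, auxiliary sequences of numbers or commutation relations among the higher $\mu_n$ are needed.

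The element $\xi$ and its eigenvector equations appear in \cite{manetti} as consequences of the axioms, and the recursion for linear operators is also in \cite[Corollary 2.2]{MR}. Our uniqueness argument, including its use of polarization, is a condensed form of Manetti's. Lemma~\ref{lem.eigen} is a formal version of the classical linearization of Euler-like vector fields, whose use goes back at least to Guillemin and Sternberg \cite{GS}, see \cite{meinrenken}. What we add is the observation that this one lemma serves for both halves of the theorem.

Section~\ref{sec.setup} contains the notation and two elementary lemmas, and Section~\ref{sec.theorem} the theorem and its proof. In Section~\ref{sec.remarks} we recover \eqref{equ.koszul} and explain the choice of $\xi$. The only result taken from the literature is that the Nijenhuis--Richardson bracket is a graded Lie bracket, which the statement of the theorem already presupposes.

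\bigskip
\section{General setup}\label{sec.setup}

We work over a field $\K$ of characteristic $0$. By an \emph{algebra} we mean a unitary $\Z$-graded associative $\K$-algebra, and morphisms preserve units and degrees. A homogeneous element $c$ is \emph{central} if $ac=(-1)^{|a||c|}ca$ for all homogeneous $a$.

For an algebra $A$, with graded symmetric powers $A^{\odot n}$, put
\[ D(A)=\prod_{k\ge -1}D_k(A),\qquad D_k(A)=\Hom^*_{\K}(A^{\odot k+1},A), \]
and $D_k(A)=0$ for $k<-1$. The component of $X\in D(A)$ in $D_k(A)$ is written $X_k$. Note that $D_{-1}(A)=A$ and $D_0(A)=\End^*(A)$; the unit $1\in D_{-1}(A)$ should not be confused with the identity map $\Id\in D_0(A)$.

The space $D(A)$, graded by the degree of maps, is a graded Lie algebra under the Nijenhuis--Richardson bracket $[v,w]=v\barwedge w-(-1)^{|v||w|}w\barwedge v$ \cite{NR}. Here, for $v\in D_j(A)$ and $w\in D_k(A)$, the map $v\barwedge w\in D_{j+k}(A)$ sends $(a_1,\ldots,a_{j+k+1})$ to
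\begin{equation}\label{equ.NR}
\sum_{\sigma}\epsilon(\sigma)\,v\big(w(a_{\sigma(1)},\ldots,a_{\sigma(k+1)}),a_{\sigma(k+2)},\ldots,a_{\sigma(j+k+1)}\big),
\end{equation}
where $\sigma$ runs over the $(k+1,j)$-shuffles, $\epsilon(\sigma)$ is the Koszul sign, and the sum is empty if $j=-1$. In particular
\[ [w,\Id]=kw,\qquad [w,x]=w(x,-,\ldots,-),\qquad w\in D_k(A),\ x\in A, \]
the second bracket being zero if $k=-1$. The graded Lie algebra of affine endomorphisms of $A$ is the subalgebra $\Aff^*(A)=A\oplus\End^*(A)$ of $D(A)$.

\begin{definition}
The symmetrized products $\mu_n\in D_n(A)$ are given by $\mu_{-1}=1$ and
\[ \mu_n(a_0,\ldots,a_n)=\frac{1}{(n+1)!}\sum_{\sigma\in\Sigma_{n+1}}\epsilon(\sigma)\,a_{\sigma(0)}\cdots a_{\sigma(n)},\qquad n\ge 0. \]
We denote by $\xi\in D(A)$ the element of degree $0$
\[ \xi=\sum_{n\ge 0}(-1)^n\mu_n=\Id-\mu_1+\mu_2-\cdots. \]
\end{definition}

Setting one argument of $\mu_n$ equal to $1$ gives $\mu_{n-1}$. Thus $[\mu_n,1]=\mu_{n-1}$ for $n\ge 0$, and
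\begin{equation}\label{equ.unit}
[\xi,1]=1-\xi.
\end{equation}

\begin{lemma}\label{lem.eigen}
For $k\in\Z$ let $E_k=\{X\in D(A)\mid [X,\xi]=kX\}$. Then $X\mapsto X_k$ is an isomorphism of graded vector spaces $E_k\to D_k(A)$. The inverse maps $w\mapsto\widehat{w}$ satisfy
\[ [\widehat{v},\widehat{w}]=\widehat{[v,w]},\qquad v\in D_j(A),\ w\in D_k(A). \]
\end{lemma}

\begin{proof}
Since $[X_n,\Id]=nX_n$, the equation $[X,\xi]=kX$ is the triangular system
\begin{equation}\label{equ.recursion}
(n-k)X_n=\sum_{h=1}^{n+1}(-1)^{h+1}[X_{n-h},\mu_h],\qquad n\ge -1.
\end{equation}
For $n<k$ it forces $X_n=0$, by induction. For $n=k$ it then reads $0=0$, so that $X_k$ is arbitrary. For $n>k$ it defines $X_n$ in terms of the earlier components. This proves the first assertion. By the Jacobi identity $[\widehat{v},\widehat{w}]\in E_{j+k}$. Since $\widehat{v}$ and $\widehat{w}$ begin with $v$ and $w$, the component of $[\widehat{v},\widehat{w}]$ in $D_{j+k}(A)$ is $[v,w]$.
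\end{proof}

Given a morphism of algebras $\alpha\colon A\to B$, two maps $w\colon A^{\odot n}\to A$ and $w'\colon B^{\odot n}\to B$ are called \emph{$\alpha$-related} if $\alpha w=w'\alpha^{\odot n}$; for $n=0$ this means $\alpha(w)=w'$. For $n\ge 1$ we call $w$ \emph{multilinear over the centre} if
\[ w(a_1,\ldots,a_nc)=w(a_1,\ldots,a_n)c \]
for all $a_1,\ldots,a_n\in A$ and all central $c$. By symmetry, a central factor can then be taken out of any argument, up to a Koszul sign.

\begin{lemma}\label{lem.polar}
Fix $n\ge 1$. Suppose that every algebra $A$ is given a map $\omega_A\colon A^{\odot n}\to A$ of degree $0$, multilinear over the centre, and that $\omega_A,\omega_B$ are $\alpha$-related for every morphism $\alpha\colon A\to B$. If $\omega_{\K}=0$, then $\omega_A=0$ for all $A$.
\end{lemma}

\begin{proof}
An element $b$ of degree $0$ in an algebra $B$ is central in the subalgebra $\K[b]$ that it generates. The morphisms $\K\to\K[b]\to B$ therefore give
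\[ \omega_B(b,\ldots,b)=\omega_{\K[b]}(b,\ldots,b)=\omega_{\K}(1,\ldots,1)\,b^n=0. \]
In characteristic $0$ a symmetric multilinear map vanishing on the diagonal is zero, so $\omega_B$ vanishes whenever all its arguments have degree $0$.

Given homogeneous $a_1,\ldots,a_n\in A$, apply this to the graded tensor product $B=A\otimes\K[t_1,\ldots,t_n]$, where the $t_i$ are free graded commuting variables of degrees $-|a_i|$. They are central in $B$, so
\[ 0=\omega_B(a_1t_1,\ldots,a_nt_n)=\pm\,\omega_A(a_1,\ldots,a_n)\otimes t_1\cdots t_n, \]
and $\omega_A(a_1,\ldots,a_n)=0$.
\end{proof}

\bigskip
\section{The uniqueness theorem}\label{sec.theorem}

\begin{theorem}[{Manetti \cite[Theorem 2.1]{manetti}}]\label{thm.main}
There is exactly one family of linear maps of degree $0$
\[ \Psi\colon\Aff^*(A)\to D(A),\qquad u\mapsto\Psi_u=\sum_{n\ge 0}\Psi^n_u,\quad \Psi^n_u\in D_{n-1}(A), \]
indexed by the unitary graded associative algebras $A$, with the following properties.
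\begin{enumerate}
\item \emph{Generalized Jacobi:} $[\Psi_u,\Psi_v]=\Psi_{[u,v]}$ for all $u,v\in\Aff^*(A)$.

\item \emph{Naturality:} if $\alpha\colon A\to B$ is a morphism of algebras, $x\in A$, and the maps $f\in\End^*(A)$, $g\in\End^*(B)$ satisfy $\alpha f=g\alpha$, then for all $n$
\[ \alpha\Psi^n_x=\Psi^n_{\alpha(x)}\alpha^{\odot n},\qquad \alpha\Psi^n_f=\Psi^n_g\alpha^{\odot n}. \]

\item \emph{Base change:} $\Psi^n_1$ and $\Psi^n_{\Id}$ are multilinear over the centre for all $n\ge 1$.

\item \emph{Initial terms:} $\Psi^0_x=x$ for $x\in A$, and $\Psi^0_f=f(1)$ for $f\in\End^*(A)$.

\item \emph{Gauge fixing:} if $A=\K$ and $n\ge 1$, then $\Psi^n_{\Id}=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Existence.} For $x\in A$ and $f\in\End^*(A)$ define, using Lemma~\ref{lem.eigen},
\begin{equation}\label{equ.definition}
\Psi_x=\widehat{x},\qquad \Psi_f=\widehat{f}+\widehat{f(1)}.
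\end{equation}
Property (4) holds because $\widehat{w}$ begins with $w$. Property (1) holds because, by the same lemma, $[\Psi_x,\Psi_y]=0$, $[\Psi_f,\Psi_x]=\widehat{f(x)}=\Psi_{[f,x]}$ and
\[ [\Psi_f,\Psi_g]=\widehat{[f,g]}+\widehat{fg(1)}-(-1)^{|f||g|}\,\widehat{gf(1)}=\Psi_{[f,g]} \]
for homogeneous $x,y\in A$ and $f,g\in\End^*(A)$.

We have $\xi\in E_0$, and \eqref{equ.unit} gives $[1-\xi,\xi]=-(1-\xi)$, that is, $1-\xi\in E_{-1}$. Hence $\widehat{\Id}=\xi$ and $\widehat{1}=1-\xi$, so that
\[ \Psi_1=1-\xi,\qquad \Psi_{\Id}=1. \]
This proves (5), and also (3), since the symmetrized products are multilinear over the centre.

Let $\alpha\colon A\to B$ be a morphism. The maps $\mu_h$ of $A$ and $B$ are $\alpha$-related, and by \eqref{equ.NR} brackets of $\alpha$-related maps are $\alpha$-related. Induction on $n$ in \eqref{equ.recursion} shows that if $w,w'$ are $\alpha$-related, then so are $(\widehat{w})_n,(\widehat{w'})_n$. Applying this to the pairs $(x,\alpha(x))$, $(f,g)$ and $(f(1),g(1))$ we obtain (2).

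\medskip
\emph{Uniqueness.} Let $\Theta$ be any family satisfying (1)--(5). For $A=\K$ we have $\Theta_{\Id}=1$ by (4) and (5). The relation $[1,\Id]=-1$ then gives $[\Theta_1,1]=-\Theta_1$, that is,
\[ \Theta^{n+1}_1(1,\ldots,1)=-\Theta^n_1(1,\ldots,1),\qquad n\ge 0. \]
As $\Theta^0_1=1$, the axioms determine both $\Theta_{\Id}$ and $\Theta_1$ on $\K$. By (4), and by Lemma~\ref{lem.polar} applied to $\Theta^n_{\Id}-\Psi^n_{\Id}$ and $\Theta^n_1-\Psi^n_1$, we get $\Theta_{\Id}=\Psi_{\Id}$ and $\Theta_1=\Psi_1$ on every algebra. In particular $\Theta_{\Id-1}=\xi$.

Now apply $\Theta$ to the following relations in $\Aff^*(A)$:
\[ [x,\Id-1]=-x,\qquad [f-f(1),\Id-1]=0. \]
The first gives $\Theta_x\in E_{-1}$, whence $\Theta_x=\widehat{x}$ by (4). The second gives $\Theta_{f-f(1)}\in E_0$, whence $\Theta_f=\widehat{g}+\widehat{f(1)}$ for some $g\in\End^*(A)$. For every $x\in A$ we have
\[ \widehat{g(x)}=[\Theta_f,\Theta_x]=\Theta_{f(x)}=\widehat{f(x)}. \]
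Therefore $g=f$, and $\Theta=\Psi$.
\end{proof}

\begin{remark}
The elements $\widehat{x}$ and $\widehat{f}$ are the reduced Koszul brackets $\Phi_x$ and $\Phi_f$ of \cite{manetti}: the cases $k=-1$ and $k=0$ of \eqref{equ.recursion} are the recursive formulas of \cite[Theorem 2.2]{manetti}.
\end{remark}

\bigskip
\section{Additional remarks}\label{sec.remarks}

\subsection*{The commutative case}
Koszul's formula follows from \eqref{equ.definition} by the argument of \cite[Section 3]{manetti}, which we recall. If $c\in A$ is central, then $[cX,\xi]=c[X,\xi]$ for all $X\in D(A)$, and so $\widehat{cw}=c\,\widehat{w}$. Hence $\Psi_{L_c}=c\,\Psi_{\Id}=c$, and property (1) gives $[\Psi_f,c]=\Psi_{[f,L_c]}$, that is,
\[ \Psi^{n}_f(c,a_2,\ldots,a_n)=\Psi^{n-1}_{[f,L_c]}(a_2,\ldots,a_n). \]
When $A$ is graded commutative, applying this $n$ times and then using (4) yields \eqref{equ.koszul}.

\subsection*{The choice of $\xi$}
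The proofs of Lemma~\ref{lem.eigen} and of properties (1), (2) and (4) work for any series $\xi=\sum_{n\ge 0}c_n\mu_n$ with $c_n\in\K$ and $c_0=1$. In this generality $\Psi_{\Id}=\xi+\widehat{1}$. Gauge fixing therefore asks that $1-\xi\in E_{-1}$ for $A=\K$, which is equation \eqref{equ.unit} and amounts to $c_{n+1}=-c_n$. This linear condition is what replaces the nonlinear equation for the numbers $K_n$.

\end{document}
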